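\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{cnjctr}{Conjecture}
\newtheorem{hypthss}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Maynard's theorem on almost-prime $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N35, 11N36}

\begin{abstract}
Let $\Pi(n)$ be a product of $k\ge2$ distinct linear functions with no fixed prime divisor. We give a short proof that infinitely often $\Pi(n)$ has at most
\[k\Bigl(1+\frac12+\dots+\frac1{k+3}+\frac53-\log4+\frac{11}{20(k+4)}\Bigr)\]
prime factors. For $3\le k\le10$ the integer parts are Maynard's bounds $8$, $11$, $15$, $18$, $22$, $26$, $30$, $34$. The proof needs no decomposition by number of prime factors and no numerical integration.
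\end{abstract}
\maketitle

\section{Introduction}
Let
\begin{equation}
L_i(n)=a_in+b_i\qquad(1\le i\le k)
\end{equation}
be distinct linear functions with integer coefficients, where as usual $a_i>0$. Write $\Pi(n)$ for their product. The functions are called \textit{admissible} when no prime divides every value of $\Pi$. If $\Omega$ counts prime factors with multiplicity, the central problem about them reads as follows.

\begin{cnjctr}[Prime $k$-tuples Conjecture]
If $L_1,\dots,L_k$ are admissible, then $\Omega(\Pi(n))=k$ for infinitely many $n$.
\end{cnjctr}

Sieve methods give the weaker conclusion that $\Omega(\Pi(n))\le r_k$ infinitely often, with $r_k$ depending only on $k$. Chen \cite{Chen} obtained $r_2=3$, and Porter \cite{Porter} obtained $r_3=8$. For $4\le k\le10$, the values of Diamond and Halberstam \cite{DH} and of Ho and Tsang \cite{HT} were lowered by Maynard \cite{Maynard}, whose theorem is the subject of this paper.

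Some smaller values have since been reached with additional devices. Maynard \cite{Maynard3} proved that one can take $r_3=7$. By enlarging the support of a multidimensional sieve, Lewulis obtained $r_5=14$ in \cite{Lewulis1}, and $r_k=21,25,29,33$ for $k=7,8,9,10$ in \cite{Lewulis2}. We do not recover these refinements. Our aim is a proof of the theorem of \cite{Maynard} which is short and can be checked entirely by hand.

\section{Statement of Results}
Put $H_m=1+\frac12+\dots+\frac1m$ and
\begin{equation}
B_k=k\left(H_{k+3}+\frac53-\log4+\frac{11}{20(k+4)}\right).
\end{equation}

\begin{thrm}\label{thrm:Main}
Let $k\ge2$ and let $L_1,\dots,L_k$ be admissible. Then $\Omega(\Pi(n))\le\lfloor B_k\rfloor$ for infinitely many $n\in\mathbb N$. In particular, the values of $r_k$ in Table \ref{Table:Main} are permissible.
\end{thrm}

\begin{table}[ht]
\caption{The bound $B_k$, truncated to three decimal places}
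\label{Table:Main}
\centering\small
\begin{tabular}{|c|cccccccc|}
\hline
$k$&3&4&5&6&7&8&9&10\\
\hline
$B_k$&8.426&11.767&15.296&18.986&22.815&26.768&30.833&34.997\\
$r_k$&8&11&15&18&22&26&30&34\\
\hline
\end{tabular}
\end{table}

The last row is exactly that of \cite[Theorem 2.1]{Maynard}. The closest case is $k=10$, where
\[
\frac{B_{10}}{10}=H_{13}+\Bigl(\frac53-\log4\Bigr)+\frac{11}{280}<3.18014+0.28038+0.03929<3.5.
\]

Apart from elementary estimates we quote three textbook results, each stated where it is used. They are the Bombieri--Vinogradov theorem for primes, the large sieve, and a bound for $1/\zeta(s)$ in $\Re s>1$.

\section{Key Ideas}
As in earlier work, we average $\Omega(\Pi(n))$ against Selberg's weights $(\sum_{d|\Pi(n)}\lambda_d)^2$. Maynard \cite[Section 3]{Maynard} suggested that this average should be directly computable, since $\Omega$ is well distributed in progressions, but reported technical obstacles. He therefore counted the small prime factors with a weighted sieve, and added a separate correction for the $L_j(n)$ having one, two, three or four prime factors.

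An asymptotic formula for the average was found by Lewulis \cite{Lewulis2}, whose work is the closest to ours. The main term in Proposition \ref{prpstn:Sj} below is a smoothed special case of his, and his Table C already gives a second proof of Maynard's values. That proof goes through the multidimensional sieve of \cite{Polymath}. It uses an equidistribution theorem for products of $r$ large primes, a separate estimate for values which are not square-free, and a numerically optimised cubic polynomial for each $k$.

Two choices let us dispense with these steps. The first is to average over $n$ on a logarithmic scale. We write the sieve weight as an integral of multiplicative functions, in the manner of \cite[Appendix D]{GT} and \cite[Section 4]{Polymath}. Because of the logarithmic average, the main term is then an integral of absolutely convergent series of the shape
\[
\sum_m\Omega(m)\times(\text{a multiplicative function of }m).
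\]
Since $\Omega$ is additive, such a series is an Euler product times one sum over primes. This accounts for small, large and repeated prime factors all at once, and dominated convergence gives the asymptotic formula. We locate $n$ only in a range $[N,N^{1+\epsilon}]$ rather than $[N,2N]$, which is enough for the theorem.

The second choice is to take $\lambda_d$ proportional to $\mu(d)(\log R/d)^{k+\ell}$, the weights of Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}, with $\ell=3/2$ for every $k$. After one use of $\log(1+x)\le x$, the resulting integrals can be evaluated in closed form.

\section{Initial Considerations}
We use a version of Heath-Brown's normalisation \cite{HB}.

\begin{hypthss}\label{hyp}
There is an integer $A$, divisible by all primes $p\le8k$, such that every $a_i$ has the same prime factors as $A$, every $b_i$ is coprime to $A$, and $L_1,\dots,L_k$ have distinct roots modulo each prime $p\nmid A$.
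\end{hypthss}

This costs no generality. Admissibility gives $(a_i,b_i)=1$, so $a_ib_j-a_jb_i\ne0$ for $i\ne j$. Let $A$ be the product of the primes which are at most $8k$, or divide some $a_i$, or divide one of these determinants. Choose $B\ge0$ with $(\Pi(B),A)=1$, and replace $L_i(n)$ by $L_i(An+B)$. We assume Hypothesis \ref{hyp} from now on, and put
\begin{equation}
\mathfrak S=\prod_{p|A}\Bigl(1-\frac1p\Bigr)^{-k}\prod_{p\nmid A}\Bigl(1-\frac kp\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}>0.
\end{equation}
The symbol $\sum'$ denotes a sum over square-free integers coprime to $A$, and $\omega(q)$ is the number of distinct primes dividing $q$. We let $R\to\infty$ and write
\[\eta=1/\log R.\]

We first define the sieve weights. Write $x_+=\max(x,0)$, and let
\[
f(t)=(1-t)_+^{3/2},\qquad\tilde f(t)=\tfrac25(1-t)_+^{5/2}.
\]
On the line $\Re z=1$ consider the complex measure $d\rho(z)=\Gamma(5/2)e^zz^{-5/2}dz/2\pi i$. It satisfies $\int|z|\,|d\rho(z)|<\infty$, and Laplace inversion gives
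\begin{equation}\label{eq:Laplace}
\int e^{-tz}z^{-l}\,d\rho(z)=\frac{\Gamma(5/2)}{\Gamma(l+5/2)}(1-t)_+^{l+3/2}\qquad(l=0,1,2,\dots).
\end{equation}
This is $f(t)$ for $l=0$ and $\tilde f(t)$ for $l=1$. We take
\begin{equation}
\lambda_d=\mu(d)\int d^{-\eta z}z^{-k}\,d\rho(z),\qquad
\Lambda^2(n)=\Bigl(\sum_{d|\Pi(n)}\lambda_d\Bigr)^2=\sideset{}{'}\sum_{q|\Pi(n)}c_q,
\end{equation}
where $c_q=\sum_{[d,d']=q}\lambda_d\lambda_{d'}$. By \eqref{eq:Laplace} we have $|\lambda_d|\le1$, and $\lambda_d=0$ for $d\ge R$. Hence $|c_q|\le3^{\omega(q)}$, and $c_q=0$ for $q>R^2$. For every square-free $q$,
\begin{equation}\label{eq:cq}
c_q=\iint\prod_{p|q}(h_p-1)\,\frac{d\rho(z)\,d\rho(w)}{(zw)^k},
\end{equation}
where
\[
h(u)=(1-e^{-zu})(1-e^{-wu}),\qquad h_p=h(\eta\log p).
\]
For $u\ge0$ and $\Re z=\Re w=1$ we have
\begin{equation}\label{eq:hBounds}
|h(u)-1|\le3e^{-u},\qquad|h(u)|\le2|z|u.
\end{equation}

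We next define the average over $n$. Fix $\epsilon>0$ and a smooth function $\psi\ge0$, supported on $[4+\epsilon,4+2\epsilon]$, with $\int\psi=1$. Implied constants may depend on $\epsilon$, $\psi$ and the $L_i$. Fourier inversion for $e^t\psi(t)$ gives
\begin{equation}\label{eq:Fourier}
\psi(t)=\int e^{-st}\,d\sigma(s),
\end{equation}
where $\sigma$ is a complex measure on $\Re s=1$ with rapidly decreasing density. We weight the integers by
\[
\Psi(x)=\frac\eta x\,\psi(\eta\log x).
\]
This function is supported on $[R^{4+\epsilon},R^{4+2\epsilon}]$ and satisfies $\Psi'(x)\ll\eta x^{-2}$. Thus
\begin{equation}\label{eq:Psi}
\int\Psi(x)\,dx=1,\qquad\int x|\Psi'(x)|\,dx\ll1,\qquad\int|\Psi'(x)|\,dx\ll R^{-4}.
\end{equation}

\section{Proof of Theorem}
Let $\nu=\lfloor B_k\rfloor+1$. We shall show that
\begin{equation}
S=\sum_n\bigl(\nu-\Omega(\Pi(n))\bigr)\Lambda^2(n)\Psi(n)=\nu S_0-\sum_{j=1}^kS_j
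\end{equation}
is positive for large $R$. Here
\[
S_0=\sum_n\Lambda^2(n)\Psi(n),\qquad S_j=\sum_n\Omega(L_j(n))\Lambda^2(n)\Psi(n).
\]
These sums are given by two propositions, whose proofs occupy the remaining sections.

\begin{prpstn}\label{prpstn:S0}
We have $S_0=(J+o(1))\mathfrak S\eta^k$, where
\[J=\int_0^1f(t)^2\frac{t^{k-1}}{(k-1)!}\,dt.\]
\end{prpstn}

\begin{prpstn}\label{prpstn:Sj}
Let $\Phi(y)=\int_y^\infty\psi$. For $1\le j\le k$ we have $S_j=(J_1+J_2+o(1))\mathfrak S\eta^k$, where
\begin{align*}
J_1&=\int_0^\infty\frac{\psi(u)}u\,du\int_0^1\tilde f(t)^2\frac{t^{k-2}}{(k-2)!}\,dt,\\
J_2&=\iint\limits_{\substack{t,v\ge0\\t+v<1}}\left(\int_0^\infty\Phi(u+v)\bigl(f(t+v)-f(t+v+u)\bigr)^2\frac{du}u\right)\frac{t^{k-2}}{(k-2)!}\,dt\,dv.
\end{align*}
\end{prpstn}

By the beta integral, and since $u>4$ on the support of $\psi$,
\begin{equation}\label{eq:J1}
J=\frac{3!}{(k+3)!},\qquad J_1\le\frac14\cdot\frac4{25}\cdot\frac{5!}{(k+4)!}=\frac{4J}{5(k+4)}.
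\end{equation}
In $J_2$ put $x=1-t-v$. We have $0\le\Phi\le1$, and $\Phi(y)=0$ for $y\ge4+2\epsilon$. The inner integral is therefore at most
\begin{equation}\label{eq:Inner}
\int_0^x\bigl(x^{3/2}-(x-u)^{3/2}\bigr)^2\frac{du}u+x^3\log\frac{4+2\epsilon-v}x
\le x^3\Bigl(\kappa+\log4+\frac\epsilon2-\frac v4-\log x\Bigr),
\end{equation}
where the substitution $u=x(1-y^2)$ gives
\[
\kappa=\int_0^1\frac{2y(1-y^3)^2}{1-y^2}\,dy
=2\int_0^1\Bigl(2-y+2y^2-y^3-y^5-\frac2{1+y}\Bigr)dy=\frac72-2\log4.
\]
We integrate \eqref{eq:Inner} using Dirichlet's formula
\[
\iint\limits_{\substack{t,v\ge0\\t+v<1}}x^\alpha v^\beta\frac{t^{k-2}}{(k-2)!}\,dt\,dv=\frac{\Gamma(\alpha+1)\Gamma(\beta+1)}{\Gamma(\alpha+\beta+k+1)}
\]
and its derivative in $\alpha$. The functions $x^3$, $x^3v$ and $-x^3\log x$ integrate to $J$, $J/(k+4)$ and $(H_{k+3}-H_3)J$ respectively. As $\frac72-H_3=\frac53$, we obtain
\begin{equation}\label{eq:J2}
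J_2\le\Bigl(H_{k+3}+\frac53-\log4-\frac1{4(k+4)}+\frac\epsilon2\Bigr)J.
\end{equation}
Since $\frac45-\frac14=\frac{11}{20}$, the bounds \eqref{eq:J1} and \eqref{eq:J2} give $k(J_1+J_2)\le(B_k+k\epsilon/2)J$. Hence
\[
S\ge\bigl(\nu-B_k-k\epsilon/2+o(1)\bigr)J\mathfrak S\eta^k.
\]
Take $\epsilon=(\nu-B_k)/k>0$. Then $S>0$ for every large $R$, so some $n>R^4$ has $\Omega(\Pi(n))<\nu$. This proves Theorem \ref{thrm:Main}.

\section{The quantities \texorpdfstring{$G$ and $G^*$}{G and G*}}
Let $z,w,s$ have real part $1$, and put $g_p=1+(k-1)(h_p-1)/(p-1)$. The main terms of $S_0$ and $S_j$ will be integrals of
\[
G=\prod_{p\nmid A}\Bigl(1+\frac{k(h_p-1)}p\Bigr),\qquad
G^*=\sum_{(m,A)=1}\frac{\Omega(m)}{m^{1+\eta s}}\prod_{p|m}h_p\prod_{p\nmid Am}g_p.
\]
By \eqref{eq:hBounds} we have $|h_p-1|\le3p^{-\eta}$. For fixed $R$, all these sums and products therefore converge absolutely, uniformly in $z,w,s$.

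We compare them with products of the function $Z(\xi)=\eta\zeta(1+\eta\xi)$. For $\Re\xi\ge1$ we have
\begin{equation}\label{eq:Z}
Z(\xi)\to1/\xi,\qquad Z(\xi)\ll1,\qquad1/Z(\xi)\ll|\xi|,
\end{equation}
where the limit is for fixed $\xi$ and the bounds are uniform. The first two assertions come from the pole of $\zeta$ and the inequality $|\zeta(1+\eta\xi)|\le\zeta(1+\eta)$. For the third, recall that $1/\zeta$ is holomorphic on the closed half-plane to the right of $1$, vanishes at $1$, and satisfies $1/\zeta(x+iy)\ll\log^7(|y|+2)$ for $x\ge1$; see \cite[Chapter III]{Titchmarsh}.

\begin{lmm}\label{lmm:G}
We have $\eta^{-k}G\ll|zw|^k$ uniformly. For fixed $z,w$,
\[\eta^{-k}G\to\mathfrak S\Bigl(\frac{zw}{z+w}\Bigr)^k.\]
\end{lmm}

\begin{proof}
Since $h_p-1=p^{-\eta(z+w)}-p^{-\eta z}-p^{-\eta w}$, we can write
\[
G=\eta^k\Bigl(\frac{Z(z+w)}{Z(z)Z(w)}\Bigr)^kP,
\]
where $P$ is an Euler product whose factors are $1+O(p^{-2})$, uniformly in all the parameters. So $P$ is bounded, and its limit may be taken factor by factor. For each fixed $p$ we have $h_p\to0$, and each zeta function has Euler factor tending to $(1-1/p)^{-1}$. Thus $P\to\mathfrak S$, and \eqref{eq:Z} completes the proof.
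\end{proof}

\begin{lmm}\label{lmm:G*}
We have $\eta^{1-k}G^*\ll|zw|^k|z||s|^2$ uniformly. For fixed $z,w,s$,
\[
\eta^{1-k}G^*\to\frac{\phi(A)}A\mathfrak S\Bigl(\frac{zw}{z+w}\Bigr)^{k-1}\frac{(s+z)(s+w)}{s(s+z+w)}\int_0^\infty h(u)e^{-su}\frac{du}u.
\]
\end{lmm}

\begin{proof}
Put $x_p=p^{-1-\eta s}$ and $E_p=g_p+h_px_p/(1-x_p)$. If $p\nmid A$ then $p>8k$, so $|E_p-1|\le(3k+1)/(p-1)\le1/2$. Writing $\Omega(m)$ as the sum over $p$ of the exponent of $p$ in $m$, we find that
\begin{equation}\label{eq:Factor}
G^*=\Bigl(\prod_{p\nmid A}E_p\Bigr)\sum_{p\nmid A}\frac{h_px_p}{(1-x_p)^2E_p}.
\end{equation}

We have $E_p=1+(k-1)(h_p-1)/p+h_px_p+O(p^{-2})$. As in Lemma \ref{lmm:G}, it follows that
\[
\prod_{p\nmid A}E_p=\eta^{k-1}\Bigl(\frac{Z(z+w)}{Z(z)Z(w)}\Bigr)^{k-1}\frac{Z(s)Z(s+z+w)}{Z(s+z)Z(s+w)}P^*,
\]
where $P^*$ is bounded and tends to
\[
\prod_{p|A}\Bigl(1-\frac1p\Bigr)^{1-k}\prod_{p\nmid A}\Bigl(1-\frac{k-1}{p-1}\Bigr)\Bigl(1-\frac1p\Bigr)^{1-k}=\frac{\phi(A)}A\mathfrak S.
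\]
Now \eqref{eq:Z} gives the limit of $\eta^{1-k}\prod E_p$. It also bounds this quantity by $O(|zw|^k|s|^2)$, because $|s+z||s+w|\le4|zw||s|^2$.

Let $F(u)=h(u)e^{-su}/u$. Since $|h_p|\le2|z|\eta\log p$, the sum in \eqref{eq:Factor} equals
\[
\sum_ph_px_p+O(\eta|z|)=\sum_p\frac{\eta\log p}pF(\eta\log p)+O(\eta|z|).
\]
Mertens' estimate says that $\sum_{\eta\log p\le u}(\eta\log p)/p=u+O(\eta)$ for $u\ge0$. As $|F(u)|\le2|z|e^{-u}$, the last display is $O(|z|)$. For fixed $z,w,s$ the derivative $F'$ is integrable on $(0,\infty)$, so by partial summation the display tends to $\int_0^\infty F(u)\,du$.
\end{proof}

\section{Proof of Proposition \ref{prpstn:S0}}
If $q$ is square-free and coprime to $A$, the condition $q|\Pi(n)$ defines $k^{\omega(q)}$ classes modulo $q$. By \eqref{eq:Psi}, the sum of $\Psi(n)$ over each class is $1/q+O(R^{-4})$. Only $q\le R^2$ contribute, so by \eqref{eq:cq}
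\[
S_0=\sideset{}{'}\sum_q\frac{c_qk^{\omega(q)}}q+O(R^{-1})=\iint G\,\frac{d\rho(z)\,d\rho(w)}{(zw)^k}+O(R^{-1}).
\]
Lemma \ref{lmm:G} and dominated convergence give
\[
\eta^{-k}S_0\to\mathfrak S\iint\frac{d\rho(z)\,d\rho(w)}{(z+w)^k}.
\]
We insert the case $l=k$ of the identity
\begin{equation}\label{eq:Gamma}
\frac1{(z+w)^l}=\int_0^\infty e^{-(z+w)t}\frac{t^{l-1}}{(l-1)!}\,dt.
\end{equation}
By \eqref{eq:Laplace} the integrals over $z$ and $w$ each give $f(t)$, so the limit is $\mathfrak SJ$.

\section{Proof of Proposition \ref{prpstn:Sj}}
For an arithmetic function $g$ let
\[
\Delta_g(x;q)=\max_{(b,q)=1}\Biggl|\sum_{\substack{m\le x\\m\equiv b\ (\mathrm{mod}\ q)}}g(m)-\frac1{\phi(q)}\sum_{\substack{m\le x\\(m,q)=1}}g(m)\Biggr|.
\]
The following lemma is a consequence of Motohashi's work \cite{Motohashi}. For completeness we include the standard argument.

\begin{lmm}\label{lmm:BV}
For fixed $0<\vartheta<1/2$ and $C,K\ge1$ we have
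\[\sum_{q\le x^\vartheta}K^{\omega(q)}\Delta_\Omega(x;q)\ll x(\log x)^{-C}.\]
\end{lmm}

\begin{proof}
We use two results from \cite[Chapter 28]{Davenport}. The first is the Bombieri--Vinogradov theorem, which gives the stated bound with $K=1$ and with the indicator function of the primes in place of $\Omega$. The second is the bilinear form of the large sieve: if $|\alpha_u|,|\beta_v|\le1$, then
\begin{multline}\label{eq:LS}
\sum_{r\le Y}\frac r{\phi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\Biggl|\sum_{\substack{u\le M,\ v\le N\\uv\le x}}\alpha_u\beta_v\chi(uv)\Biggr|\\
\ll(M+Y^2)^{1/2}(N+Y^2)^{1/2}(MN)^{1/2}\log(2MN),
\end{multline}
where the star restricts the sum to primitive characters.

By Cauchy--Schwarz and the trivial bound $\Delta_\Omega(x;q)\ll x(\log x)/\phi(q)$, it suffices to treat $K=1$. Put $V=x^{1/2-\vartheta}$. We regard $\Omega(m)$ as the number of factorisations $m=uv$ with $u>1$ a prime power, and consider three ranges.

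For each $v\le V$ we apply the Bombieri--Vinogradov theorem to the primes $u\le x/v$. This is allowed because $x^\vartheta\le(x/v)^{\vartheta'}$ with $\vartheta'=\vartheta/(1/2+\vartheta)<1/2$. The higher prime powers contribute $O(x^\vartheta\sum_{v\le V}(x/v)^{1/2})=O(xV^{-1/2})$.

If $u\le V<v$, then for each $u$ and $q$ the variable $v$ runs over an interval and contributes $O(1)$. The total is $O(Vx^\vartheta)=O(x^{1/2})$.

For $u,v>V$ we expand in non-principal characters modulo $q$, and write $q=dr$ with $r$ the conductor. The contribution is at most
\[
\sum_{d\le x^\vartheta}\frac1{\phi(d)}\sum_{1<r\le x^\vartheta}\frac1{\phi(r)}\sideset{}{^*}\sum_{\chi\bmod r}\Biggl|\sum_{\substack{u,v>V,\ uv\le x\\(uv,d)=1}}\chi(uv)\Biggr|,
\]
with $u$ still a prime power. There are at most $x/V$ values of $u$, and each sum over $v$ is $O(2^{\omega(d)}r)$ by M\"obius inversion. So the terms with $r\le V^{1/3}$ give $O(xV^{-1/3}\log^2x)$. Split the others into dyadic ranges $r\asymp Y$, $u\asymp M$, $v\asymp N$, with $V^{1/3}\le Y\le x^\vartheta$, $M,N\ge V$ and $MN\le x$. For each $d$, \eqref{eq:LS} bounds the sum over one such range by
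\[
O\bigl((x/Y+xV^{-1/2}+x^{1/2}Y)\log x\bigr)=O(xV^{-1/3}\log x).
\]
Summing over the ranges and over $d$ loses only a power of $\log x$.
\end{proof}

Fix $j$ and write $a=a_j$. We use Lemma \ref{lmm:BV} to turn $S_j$ into a sum over all $m$ coprime to $A$.

\begin{lmm}\label{lmm:Reduction}
We have
\[
S_j=\frac1{\phi(a)}\sum_{(m,A)=1}\Omega(m)\Psi\Bigl(\frac ma\Bigr)\sideset{}{'}\sum_qc_q\prod_{\substack{p|q\\p\nmid m}}\frac{k-1}{p-1}+O(\eta^{k+1}).
\]
\end{lmm}

\begin{proof}
Write $m=L_j(n)$. Then $\Psi(n)-\Psi(m/a)$ is $O(n^{-2})$ and vanishes for $n<R^4$. Hence
\[
S_j=\sideset{}{'}\sum_{q\le R^2}c_q\sum_{n:\ q|\Pi(n)}\Omega(m)\Psi(m/a)+O(R^{-1}).
\]
Split the inner sum according to $d=(m,q)$, and put $q=dr$ and $m=dl$. The integrality of $n$ means that $dl\equiv b_j\pmod a$. For $p|r$, the integer $n$ must be a root modulo $p$ of one of the other $k-1$ functions. By Hypothesis \ref{hyp} this means that $m$ lies in one of $k-1$ distinct non-zero classes modulo $p$. So $l$ runs over exactly $(k-1)^{\omega(r)}$ reduced classes modulo $ar$.

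Replace the sum over each of these classes by the average over all reduced classes modulo $ar$. This gives
\[
\frac{(k-1)^{\omega(r)}}{\phi(a)\phi(r)}\sum_{(l,ar)=1}\Omega(dl)\Psi\Bigl(\frac{dl}a\Bigr)
=\frac1{\phi(a)}\sum_{\substack{(m,A)=1\\(m,q)=d}}\Omega(m)\Psi\Bigl(\frac ma\Bigr)\prod_{p|r}\frac{k-1}{p-1}.
\]
Summing over $d|q$, and then over $q$ with weight $c_q$, produces the stated main term.

To bound the error, we use $\Omega(dl)=\Omega(d)+\Omega(l)$ and $\Psi(dl/a)=-\int_{dl/a}^\infty\Psi'(x)\,dx$. The constant function $1$ has $\Delta_1\le1$, so the total error is at most
\[
\int|\Psi'(x)|\sideset{}{'}\sum_{dr\le R^2}(3k)^{\omega(d)+\omega(r)}\bigl(\Delta_\Omega(ax/d;ar)+\Omega(d)\bigr)\,dx.
\]
By \eqref{eq:Psi}, the terms $\Omega(d)$ contribute $O(R^{-1})$. Choose $\vartheta$ with $2/(4+\epsilon)<\vartheta<1/2$. For $x\ge R^{4+\epsilon}$ and $R$ large we have $ar\le x^\vartheta/d\le(ax/d)^\vartheta$ and $ax/d\ge R^2$. Lemma \ref{lmm:BV}, with $K=3k$ and $C=4k+1$, therefore bounds the remaining terms by
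\[
O\Biggl(\eta^{4k+1}\int x|\Psi'(x)|\,dx\sideset{}{'}\sum_{d\le R^2}\frac{(3k)^{\omega(d)}}d\Biggr)=O(\eta^{k+1}).\qedhere
\]
\end{proof}

We can now prove the proposition. By \eqref{eq:cq}, the sum over $q$ in Lemma \ref{lmm:Reduction} equals
\[
\iint\prod_{p|m}h_p\prod_{p\nmid Am}g_p\,\frac{d\rho(z)\,d\rho(w)}{(zw)^k}.
\]
By \eqref{eq:Fourier} we have $\Psi(m/a)=\eta\int(m/a)^{-1-\eta s}d\sigma(s)$. Since $a/\phi(a)=A/\phi(A)$, it follows that
\[
S_j=\frac{\eta A}{\phi(A)}\iiint a^{\eta s}G^*\,\frac{d\sigma(s)\,d\rho(z)\,d\rho(w)}{(zw)^k}+O(\eta^{k+1}).
\]
The function $|z||s|^2$ is integrable against $|d\sigma(s)\,d\rho(z)\,d\rho(w)|$, so Lemma \ref{lmm:G*} allows us to use dominated convergence. As $(s+z)(s+w)=s(s+z+w)+zw$, we find that $S_j/(\mathfrak S\eta^k)$ tends to
\[
\iiint\frac1{(z+w)^{k-1}}\Bigl(\frac1{zw}+\frac1{s(s+z+w)}\Bigr)\int_0^\infty h(u)e^{-su}\frac{du}u\,d\sigma(s)\,d\rho(z)\,d\rho(w).
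\]
Insert \eqref{eq:Gamma} with $l=k-1$, together with
\[
\frac1{s(s+z+w)}=\int_0^\infty\!\!\int_0^\infty e^{-sy-(s+z+w)v}\,dy\,dv.
\]
By \eqref{eq:hBounds} the resulting integrals converge absolutely. We may therefore integrate first over $s,z,w$, using \eqref{eq:Laplace} and \eqref{eq:Fourier}. The two terms become
\[
\psi(u)\bigl(\tilde f(t)-\tilde f(t+u)\bigr)^2
\quad\text{and}\quad
\int_0^\infty\!\!\int_0^\infty\psi(u+v+y)\bigl(f(t+v)-f(t+v+u)\bigr)^2dy\,dv,
\]
each to be integrated against $\frac{t^{k-2}}{(k-2)!}\,dt\,\frac{du}u$ over $t,u>0$. The first gives $J_1$, because $\tilde f(t+u)=0$ whenever $\psi(u)\ne0$. The second gives $J_2$, because $\int_0^\infty\psi(u+v+y)\,dy=\Phi(u+v)$. This proves Proposition \ref{prpstn:Sj}.

\begin{thebibliography}{99}
\bibitem{Chen} J.-R. Chen, \emph{On the representation of a larger even integer as the sum of a prime and the product of at most two primes}, Sci. Sinica 16 (1973), 157--176.

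\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{DH} H. Diamond and H. Halberstam, \emph{Some applications of sieves of dimension exceeding 1}, in Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997, 101--107.

\bibitem{GPY} D. A. Goldston, J. Pintz and C. Y. Y\i ld\i r\i m, \emph{Primes in tuples I}, Ann. of Math. 170 (2009), 819--862.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. 171 (2010), 1753--1850.

\bibitem{HB} D. R. Heath-Brown, \emph{Almost-prime $k$-tuples}, Mathematika 44 (1997), 245--266.

\bibitem{HT} K.-H. Ho and K.-M. Tsang, \emph{On almost prime $k$-tuples}, J. Number Theory 120 (2006), 33--46.

\bibitem{Lewulis1} P. Lewulis, \emph{Almost primes in various settings}, arXiv:1806.09034.

\bibitem{Lewulis2} P. Lewulis, \emph{Variants of the Selberg sieve, and almost prime $k$-tuples}, Q. J. Math. 74 (2023), no. 1; arXiv:2203.09432.

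\bibitem{Maynard} J. Maynard, \emph{Almost-prime $k$-tuples}, Mathematika 60 (2014), 108--138; arXiv:1205.4610.

\bibitem{Maynard3} J. Maynard, \emph{3-tuples have at most 7 prime factors infinitely often}, Math. Proc. Cambridge Philos. Soc. 155 (2013), 443--457.

\bibitem{Motohashi} Y. Motohashi, \emph{An induction principle for the generalization of Bombieri's prime number theorem}, Proc. Japan Acad. 52 (1976), 273--275.

\bibitem{Polymath} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014), Art. 12.

\bibitem{Porter} J. W. Porter, \emph{Some numerical results in the Selberg sieve method}, Acta Arith. 20 (1972), 417--421.

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.
\end{thebibliography}
\end{document}
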